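# Bialgebras over operads in distribution are algebras over one operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yalin constructed a model structure on positively graded dg bialgebras over a pair of operads in distribution. We determine the homotopy theory it presents. For every mixed distributive law, conilpotent bialgebras carry a finer model structure, which is Quillen equivalent to the category of algebras over a single explicit dg operad. No boundedness or finiteness is needed. Yalin's structure is a left Bousfield localization of this one, and the two agree in degrees $\ge2$. As applications, we show that the Getzler–Jones operad $B_\infty$ is an $E_2$-operad over every field, and that simply connected homotopy coherent bialgebras can be rectified.

## 1. Introduction

### Setting

Let $k$ be a field. Complexes are homologically graded. Fix:

* a dg operad $P$ with $P(0)=0$;
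* a dg cooperad $C$ with $C(0)=0$ and $C(1)=k$;
* a morphism of dg $\Sigma$-modules $\lambda:P\circ C\to C\circ P$ which is a mixed distributive law ([FM], [Y, Definition 1.6]).

We assume throughout:

> **(H)** Either $\operatorname{char}k=0$, or both $P$ and $C$ are *planar*, that is, induced from non-symmetric (co)operads.

In the second case $\lambda$ may still permute variables, as the Hopf relation does.

Let $r\in\{-\infty,1,2,3,\dots\}$, and let $\mathrm{Ch}_r$ be the category of complexes concentrated in degrees $\ge r$. When $r$ is finite, we assume that $P$ and $C$ lie in non-negative degrees. Write $\mathrm{Coalg}_r$ for conilpotent $C$-coalgebras in $\mathrm{Ch}_r$, and $\mathrm{Bialg}_r$ for those equipped with a $\lambda$-compatible $P$-algebra structure. A morphism is a *cobar equivalence* if the cobar construction $\Omega$ of its underlying coalgebra map is a quasi-isomorphism.

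### Previous results

Yalin's main theorem [Y, Theorem 0.2] assumes that $\operatorname{char}k=0$, that $r=1$, and that $C=Q^*$, where $P$ and $Q$ are operads in vector spaces and each $Q(n)$ is finite dimensional. It gives a cofibrantly generated model structure on $\mathrm{Bialg}_1$ whose weak equivalences are the quasi-isomorphisms and whose fibrations are created in coalgebras.

The existence statement has since been generalized. The square theorem of Hess–Kędziorek–Riehl–Shipley ([HKRS, §2.3], see also [GKR]), combined with the coalgebra structures of Drummond-Cole–Hirsh [DH], extends it to unbounded complexes. These theorems do not identify the resulting homotopy theory. Comparisons with algebras are known for particular laws:

* For trivial $P$ there is the Koszul duality of Hinich [Hi2], Lefèvre-Hasegawa [LH] and Vallette [V], and its localization at quasi-isomorphisms [DH].
* Young [Yo] compared conilpotent dg Hopf algebras with brace algebras, without a model structure on the former. Ginot–Yalin [GY] gave a related $\infty$-categorical comparison.
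* Safronov [Sa], building on Tamarkin, treated shifted Lie bialgebras and algebras in Poisson coalgebras. Heine [He] proved a derived Milnor–Moore theorem.
* Loday's underived structure theorem [Lo] applies to "good triples", for which connected bialgebras are cofree.

Petersen–Roca i Lucio–Yalin [PRY] proved rectification for coalgebras over cofibrant operads.

### Results

**Theorem A.** *There are a dg operad $O=O(P,C,\lambda)$, independent of $r$, and an adjunction*
$$L:\mathrm{Bialg}_r\rightleftarrows O\text{-}\mathrm{alg}_r:B$$
*with the following properties.*

1. *The category $O\text{-}\mathrm{alg}_r$ has a model structure with weak equivalences and fibrations created in $\mathrm{Ch}_r$.*
2. *The category $\mathrm{Bialg}_r$ has two combinatorial model structures. Their weak equivalences are respectively the cobar equivalences and the quasi-isomorphisms. The second is a left Bousfield localization of the first. In each, fibrations are created in the corresponding structure on $\mathrm{Coalg}_r$, whose cofibrations are the injections.*
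3. *For the first structure, $(L,B)$ is a Quillen equivalence. The unit and counit are weak equivalences on all objects. The fibrant bialgebras are exactly those that are cofree as graded coalgebras.*
4. *The adjunction identifies the localization of $\mathrm{Bialg}_r$ at quasi-isomorphisms with the localization of $O\text{-}\mathrm{alg}_r$ at the maps $f$ for which $Bf$ is a quasi-isomorphism. If $r\ge2$, the two structures in (2) coincide.*

Under Yalin's hypotheses, the second structure in (2) is exactly his. Its existence is not the new point. The new points are the first structure and the comparison with $O$-algebras, for an arbitrary distributive law.

**Theorem B.** *For a complex $V$, let $P(V)$ be the free bialgebra on primitive generators $V$. There is a natural quasi-isomorphism $\Omega P(V)\to O(V)$. Consequently, over every field, the quotient map from the Getzler–Jones operad $B_\infty$ to the brace operad $\mathrm{Br}$ is a quasi-isomorphism. Thus $B_\infty$ is an $E_2$-operad.*

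The homology of $B_\infty$ is recorded as unknown by Batanin–Shoikhet [BS, §3].

**Theorem C.** *Let $k$, $P$, $Q$ and the distributive law be as in Yalin's theorem. The localization of $\mathrm{Bialg}_2$ at quasi-isomorphisms is equivalent to the $\infty$-category of simply connected homotopy coherent $(P,Q)$-bialgebras.*

Homotopy coherent bialgebras are defined in §7, as lax monoidal functors on the prop of bialgebras that satisfy a Segal condition.

The main idea is that every fibration onto a bialgebra $BA$ is, after a change of cogenerators, the image under $B$ of a map of $O$-algebras. A retract argument then shows that the unit $X\to BLX$ is an equivalence. We never need a basis of $O$.

## 2. Conventions

### Bialgebras

Let $(T,\gamma,u)$ be the Schur monad of $P$, and let $(K,\delta,\varepsilon)$ be the Schur comonad of $C$. Thus $KV=\bigoplus_{n\ge1}K_nV$ with $K_nV=C(n)\otimes_{\Sigma_n}V^{\otimes n}$. Put $\bar K=\bigoplus_{n\ge2}K_n$. By (H), these functors preserve injections and quasi-isomorphisms.

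The law $\lambda$ lifts $T$ to coalgebras and $K$ to $P$-algebras. Bialgebras are both $T$-algebras in coalgebras and $K$-coalgebras in $P$-algebras. Hence $T:\mathrm{Coalg}_r\to\mathrm{Bialg}_r$ is left adjoint to the forgetful functor, and colimits of bialgebras are computed in $P$-algebras. Both categories are locally presentable ([AR, 2.78], [CR, Proposition A.1]).

A *fibration* in $\mathrm{Ch}_r$ is a map that is surjective in degrees $>r$. Acyclic fibrations are surjective in all degrees. Under (H), $P$-algebras have the transferred model structure ([Hi1]; see [DH] for the bounded case).

### Coalgebras

Write the structure map of a coalgebra $X$ as $\Delta=\mathrm{id}+\bar\Delta$, with $\bar\Delta:X\to\bar KX$. Put $\operatorname{Prim}X=\ker\bar\Delta$, so that $\operatorname{Prim}KV=V$.

The subcomplexes $F_nX=\Delta^{-1}(K_{\le n}X)$ exhaust $X$, and coassociativity gives $\bar\Delta F_nX\subset\bar KF_{n-1}X$. Induction on $n$ shows two things:

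* a graded coalgebra map that is injective on primitives is injective;
* every coalgebra is the union of its finite dimensional dg subcoalgebras.

Let $I$ and $J$ be sets of representatives for the following inclusions of finite dimensional objects of $\mathrm{Coalg}_r$:
$$I:\quad X\subset X\oplus kx,\qquad dx\in X,\quad\bar\Delta x\in\bar KX;$$
$$J:\quad X\subset X\oplus kx\oplus k\,dx,\qquad dx\neq0,\quad\bar\Delta x\in\bar KX.$$

Every injection is a relative $I$-cell complex. Indeed, given $Y\subsetneq Y'$, choose a homogeneous $x\in F_nY'\setminus Y$ with $n$ minimal, and replace it by $dx$ if $dx\notin Y$. Then $Y\subset Y\oplus kx$ is a pushout of a map in $I$. Continue transfinitely.

### Bar and cobar

We follow [LV, Chapters 6, 10, 11]. Let $\mathsf E$ be the cobar operad of $C$. An $\mathsf E$-algebra is a complex $A$ with a map $m:\bar KA\to A$ of degree $-1$ such that $d_m^2=0$. Here $d_m$ is the usual differential of $KA$ plus the coderivation determined by $m$. Put $BA=(KA,d_m)$. The left adjoint of $B$ is the cobar construction $\Omega X=(\mathsf E(X),d)$.

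For finite $r$, the complex $\mathsf E(n)$ lies in degrees $\ge1-n$, so $\Omega$ preserves $\mathrm{Ch}_r$. We use the following standard fact.

> **(K)** The inclusion $A=\operatorname{Prim}BA\to\Omega BA$ and the counit $\Omega BA\to A$ are quasi-isomorphisms.

To see it, filter $\Omega BA$ by the number of factors from $A$. The associated graded is obtained from the twisted composite of $\mathsf E$ and $C$. That composite is acyclic in arities $\ge2$ [LV, §6.5], and equivariantly contractible there by (H).

In particular, a map $f$ of $\mathsf E$-algebras is a quasi-isomorphism if and only if $Bf$ is a cobar equivalence.

## 3. The operad $O$

We imitate the definition of $B_\infty$ in [GJ]. An *$O$-structure* on a complex $A$ is a dg bialgebra structure on the graded cofree coalgebra $KA$ whose differential restricts to $d_A$ on $A$. Denote this bialgebra by $BA$. A morphism of $O$-structures is a chain map $f$ such that $Bf:=K(f)$ is a bialgebra map.

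Coalgebra maps and coderivations into $KA$ are determined by their composites with $\varepsilon$. So an $O$-structure is a pair
$$m:\bar KA\to A\ \ (\text{degree }-1),\qquad \mu:TKA\to A\ \ (\text{degree }0),$$
giving the differential $d_m$ and the action $\beta=K(\mu)\,\lambda_{KA}\,T(\delta_A)$, subject to
$$\varepsilon d_m^2=0,\qquad \mu u=\varepsilon,\qquad \mu\gamma=\mu\,T(\beta),\qquad \varepsilon d_m\beta=\mu\,d_{T(KA,d_m)}.$$

In each arity these are finite multilinear identities. The first and last express the differentials of the components of $m$ and $\mu$ in the endomorphism operad of $A$. They therefore present a dg operad $O$, together with a map $\mathsf E\to O$.

As a graded operad, $O$ is generated by the components of $m$ and $\mu$. Hence $O(0)=0$, and for finite $r$ the complex $O(n)$ lies in degrees $\ge1-n$. So free $O$-algebras preserve $\mathrm{Ch}_r$.

A coalgebra map $X\to BA$ corresponds to a map of $O$-algebras $O\circ_{\mathsf E}\Omega X\to A$. Let $\tau:X\to A$ be its restriction to the generators. If $X$ is a bialgebra, the coalgebra map is a bialgebra map exactly when
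$$\tau\gamma_X=\mu\circ T\big(K(\tau)\Delta\big).$$
Let $LX$ be the quotient of $O\circ_{\mathsf E}\Omega X$ by the dg ideal imposing this relation. Then $L$ is left adjoint to $B$.

For a coalgebra $X$, and for a complex $V$ with zero reduced coproduct, comparison of right adjoints gives
$$LTX\cong O\circ_{\mathsf E}\Omega X,\qquad LTV\cong O(V).\tag{1}$$

When $P$ is the trivial operad, we have $\mathrm{Bialg}_r=\mathrm{Coalg}_r$, $O=\mathsf E$ and $L=\Omega$. Everything below applies to this case too.

## 4. The unit is an equivalence

**Lemma 1.** *Every retract of a relative $TJ$-cell complex is injective, a quasi-isomorphism, and a cobar equivalence.*

*Proof.* The three properties are stable under retracts and transfinite composition. So consider a pushout $Y\to Y'$ of one map of $TJ$, and put $D=kx\oplus k\,dx$.

For a complex $V$, let $Y[V]=Y\sqcup TV$ be the coproduct of bialgebras, with $V$ primitive. Grade it by *weight*, the number of letters from $V$. The part of weight zero is $Y$.

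As dg $P$-algebras, $Y'=Y[D]$. The two coproducts $Y'\to KY'$ are maps of $P$-algebras, and the $P$-action on $KY'$ respects weight. They agree on $Y$, and on $D$ they differ by terms of weight zero. So their difference strictly lowers weight. Thus weight defines an exhaustive, bounded below filtration of $\Omega Y'$ with associated graded $\Omega Y[D]$. It remains to prove that the parts of weight $w>0$ in $Y[D]$ and in $\Omega Y[D]$ are acyclic.

The object $Y[V]$ is the quotient of $T(Y\oplus V)$ by the relations of $Y$, and its structure maps are induced by morphisms of $\Sigma$-modules. So each of the two parts in question has the form
$$N_w\otimes_{\Sigma_w}D^{\otimes w}.$$
Here $N_w$ is the multilinear part of $Y[V]$, respectively $\Omega Y[V]$, computed in unbounded complexes for $V$ with basis $v_1,\dots,v_w$ in degree zero.

The complex $N_w$ is degreewise projective over $k[\Sigma_w]$. In characteristic zero this is automatic. In the planar case, each monomial orders the $v_i$ from left to right, and the relations of $Y$ preserve that order. Hence the graded module $N_w$ is a direct sum of $w!$ subspaces permuted freely by $\Sigma_w$. Its differential need not respect this decomposition.

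Therefore $N_w\otimes_{\Sigma_w}-$ is an exact functor from modules to complexes. The complex $D^{\otimes w}$ is bounded and acyclic, so it is spliced from finitely many short exact sequences. It follows that $N_w\otimes_{\Sigma_w}D^{\otimes w}$ is acyclic. ∎

**Lemma 2.** *Let $p:A'\to A$ be a map of $\mathsf E$-algebras. If $p$ is a fibration, then $Bp$ has the right lifting property for $J$. If $p$ is an acyclic fibration, then $Bp$ has it for $I$.*

*Proof.* Consider a lifting problem with upper map $f:X\to BA'$ and lower map $g$. In both cases $\varepsilon g(x)$ has a preimage under $p$; for $J$, note that $|x|>r$. By cofreeness, choosing a preimage extends $f$ to a graded coalgebra map on $X\oplus kx$ that lifts $g$.

For $J$, set $f(dx)=df(x)$. This is compatible with coproducts, because $\bar\Delta x\in\bar KX$ and $f$ is a chain map on $X$.

For $I$, the same reason shows that $e=df(x)-f(dx)$ is primitive. It is a cycle in the acyclic complex $\ker p$. Write $e=db$ with $b\in\ker p$, and replace $f(x)$ by $f(x)-b$. ∎

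The next lemma is in the spirit of the strictification of $A_\infty$-epimorphisms in [LH].

**Lemma 3 (straightening).** *Let $A$ be an $O$-algebra, and let $q:Y\to BA$ be a bialgebra map with the right lifting property for $TJ$. Then there are a fibration of $O$-algebras $p:A'\to A$ and an isomorphism $Y\cong BA'$ under which $q=Bp$.*

*Suppose also that $s:BA_0\to Y$ is an injective bialgebra map with $qs=Bg$ for a map $g$ of $O$-algebras. Then the isomorphism can be chosen so that $s=Bs_1$ for a map $s_1:A_0\to A'$ of $O$-algebras.*

*Proof.* The first statement is the case $A_0=0$ of the second. Put $A'=\operatorname{Prim}Y$, $p=q|_{A'}$ and $s_1=s|_{A_0}$. Lifting against the maps $0\to kx\oplus k\,dx$ shows that $p$ is surjective in degrees $>r$.

*Choice of cogenerators.* We construct a graded linear retraction $\pi:Y\to A'$ with
$$p\pi=\varepsilon q,\qquad \pi s=s_1\varepsilon.\tag{2}$$
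Since $s$ is injective, $A'\cap s(BA_0)=s(A_0)$. So the second equation and $\pi|_{A'}=\mathrm{id}$ define $\pi$ on $A'+s(BA_0)$. The first equation holds there because $qs=Bg$.

The image of $\varepsilon q$ lies in the image of $p$. In degrees $>r$ this holds by surjectivity. In degree $r$ it holds because all of $Y_r$ is primitive. We can therefore extend $\pi$ over a complement by choosing preimages.

*Cofreeness.* The graded coalgebra map $\varphi=K(\pi)\Delta:Y\to KA'$ is the identity on primitives, so it is injective. Identify $Y$ with its image. We prove that $K_nA'\subset Y$ by induction on $n$, the case $n=1$ being clear.

Let $a\in K_nA'$ be homogeneous and nonzero, with $n\ge2$. Then $|a|>r$, and $z=\bar\Delta a$ lies in $\bar KY$ by induction. Coassociativity at $a$ is the equation
$$[z]+K(\Delta_Y)z=\delta_Yz\quad\text{in }KKY,$$
where $[z]$ denotes $z$ placed in $K_1KY$. This linear equation is built from chain maps, so $dz$ satisfies it as well. Hence
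$$Y'=Y\oplus kx\oplus k\,dx,\qquad |x|=|a|,\quad\bar\Delta x=z,\quad\bar\Delta(dx)=dz$$
is an object of $\mathrm{Coalg}_r$, and $Y\to Y'$ is a pushout of a map in $J$.

The composite $Y\to BA\to0$ has the right lifting property for $J$, by hypothesis and Lemma 2. So there is a coalgebra retraction $\rho:Y'\to Y$. The element $a-\rho(x)$ of $KA'$ is primitive, so it lies in $A'\subset Y$. Thus $a\in Y$, and $\varphi$ is an isomorphism.

*Conclusion.* Transporting the bialgebra structure along $\varphi$ makes $A'$ an $O$-algebra with $BA'\cong Y$. By (2) and cofreeness, $q=K(p)\varphi$ and $\varphi s=K(s_1)$. So $K(p)$ and $K(s_1)$ are bialgebra maps. This says that $p$ and $s_1$ are maps of $O$-algebras. ∎

**Proposition 4.** *For every bialgebra $X$, the unit $\eta:X\to BLX$ is a retract of a relative $TJ$-cell complex.*

*Proof.* By the small object argument, write $\eta=qi$, where $i$ is a relative $TJ$-cell complex and $q$ has the right lifting property for $TJ$. By Lemma 3, we may take $q=Bp$ with $p:A'\to LX$.

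By adjunction, $i=B\sigma\circ\eta$ for a map $\sigma:LX\to A'$. Then $B(p\sigma)\eta=\eta$, so $p\sigma=\mathrm{id}$. The maps $B\sigma$ and $Bp$ exhibit $\eta$ as a retract of $i$. ∎

**Corollary 5.**

* (a) *The unit is a cobar equivalence and a quasi-isomorphism. The counit is a quasi-isomorphism.*
* (b) *The natural map $\Omega X\to LX$ is a quasi-isomorphism. Hence $f$ is a cobar equivalence if and only if $Lf$ is a quasi-isomorphism.*
* (c) *Every cobar equivalence is a quasi-isomorphism.*

*Proof.* The statement about the unit follows from Proposition 4 and Lemma 1. By a triangle identity, $B$ sends the counit to a cobar equivalence, so the counit is a quasi-isomorphism by (K).

The map in (b) is the composite $\Omega X\to\Omega BLX\to LX$. Apply (a) and (K).

If $f$ is a cobar equivalence, then $Lf$ is a quasi-isomorphism. Filtering by arity shows that $BLf$ is one, and then $f$ is one by (a). ∎

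## 5. Proof of Theorem A

We need one more fact about coalgebras. In characteristic zero it is part of Vallette's theorem [V]. We include a direct proof that covers all our cases.

**Lemma 6.** *A coalgebra map $q:Y\to Z$ with the right lifting property for all injections is a cobar equivalence.*

*Proof in characteristic zero.* We factor $q$ as an injection followed by a cobar equivalence. The lifting property then makes $q$ a retract of the latter.

Embed the complex $Y$ in its cone $D$, and choose a contraction $h$ of $D$ with $h^2=0$. The map $(q,\mathrm{incl}):Y\to Z\oplus D$ embeds $Y$ as a subcoalgebra of $K(Z\oplus D)$. Grade this coalgebra by the number of letters from $D$, and let $N$ be the corresponding weight operator. Extend $h$, taken to be zero on $Z$, to a coderivation. Then $h^2=0$ and $dh+hd=N$.

Put
$$Z_1=\Delta Z+\sum_{j\ge0}N^jY,\qquad Z'=Z_1+hZ_1.$$
Since $N$ and $h$ are coderivations, $Z'$ is a subcoalgebra. It is stable under $d$, $h$ and $N$, and in particular it is graded by weight.

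The weight zero component of $y\in Y$ is $\Delta q(y)$. So the weight zero part of $Z'$ is $\Delta Z\cong Z$, and projection onto it factors $q$ as $Y\subset Z'\to Z$. Extending $h$ as a derivation of $\Omega Z'$ gives $dh+hd=N$ there too. All positive weights are therefore acyclic, and $\Omega Z'\to\Omega Z$ is a quasi-isomorphism.

*Proof in the planar case.* Let $\mathbb I$ be the coassociative coalgebra of cellular chains on an interval, with endpoints $e_0,e_1$. Since $C$ is planar, $Y\otimes\mathbb I$ is a conilpotent $C$-coalgebra. Filter it by
$$Y\otimes e_0+F_nY\otimes\mathbb I.$$
Each successive quotient is acyclic, and $\bar\Delta$ carries each stage into $\bar K$ of the previous one. So $Y\otimes e_0\to Y\otimes\mathbb I$ is a relative $J$-cell complex.

By Lemma 1, this inclusion is a cobar equivalence, and hence so is the projection $Y\otimes\mathbb I\to Y$. The two end inclusions thus induce the same map on $H\Omega$.

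The lifting property gives a section $s$ of $q$. Applied to $Y\oplus Y\to Y\otimes\mathbb I$, it gives a map $Y\otimes\mathbb I\to Y$ with ends $\mathrm{id}$ and $sq$. Hence $H\Omega s$ is inverse to $H\Omega q$. ∎

**Proof of (1).** Let $A$ be an $O$-algebra. Factor $B(\mathrm{diag}):BA\to B(A\times A)$ as a relative $TJ$-cell complex $s$ followed by a map with the right lifting property for $TJ$. By Lemma 1, $s$ is an injective cobar equivalence. By Lemma 3, the factorization is the image under $B$ of a factorization
$$A\to A'\to A\times A$$
whose second map is a fibration. Its first map is a quasi-isomorphism by (K).

So every $O$-algebra has a path object, and every $O$-algebra is fibrant. Quillen's path object argument [SS, Lemma 2.3] gives the transferred model structure.

**Proof of (2).** We use Smith's theorem [Be, Theorem 1.7, Propositions 1.15 and 1.18] in the following form. In a locally presentable category, let $W$ be the class of maps inverted by a functor to graded vector spaces that preserves filtered colimits, and let $S$ be a set of maps. Suppose that:

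* (i) every map with the right lifting property for $S$ lies in $W$;
* (ii) $\operatorname{cof}(S)\cap W$ is closed under pushouts and transfinite composition.

Then $\operatorname{cof}(S)$ and $W$ are the cofibrations and weak equivalences of a combinatorial model structure.

Take $S=TI$, and let $W$ be the class inverted by $H\Omega$ or by $H$. Condition (i) holds in both cases, by Lemma 6 and Corollary 5(c).

By Lemma 2, $L$ sends $\operatorname{cof}(TI)$ to cofibrations of $O$-algebras. It preserves colimits, and it preserves and reflects cobar equivalences in the sense of Corollary 5(b). This proves (ii) for cobar equivalences. For quasi-isomorphisms, argue in the same way with the forgetful functor to $P$-algebras.

We obtain two model structures with the same cofibrations. By Corollary 5(c), the second is a left Bousfield localization of the first. The case of trivial $P$ gives the two structures on $\mathrm{Coalg}_r$.

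It remains to identify the fibrations. Let $J'$ be a generating set of acyclic cofibrations for either structure on $\mathrm{Coalg}_r$. The maps of $TJ'$ are acyclic cofibrations in the corresponding structure on $\mathrm{Bialg}_r$. For quasi-isomorphisms this is clear. For cobar equivalences it follows from formula (1), since $\Omega$ and $O\circ_{\mathsf E}-$ preserve acyclic cofibrations.

Factor any acyclic cofibration $f$ of bialgebras as $qi$, with $i$ a relative $TJ'$-cell complex and $q$ a fibration of coalgebras. Then $q$ is a weak equivalence, so it has the right lifting property for $TI$. Hence $f$ is a retract of $i$. Thus $TJ'$ generates the acyclic cofibrations, which means that fibrations are created in coalgebras.

**Proof of (3).** The functor $L$ preserves cofibrations and weak equivalences, and $B$ preserves weak equivalences by (K). By Corollary 5(a), the adjunction is a Quillen equivalence.

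Each $BA$ is fibrant because $B$ is right Quillen. Conversely, Lemma 3 with $A=0$ shows that every fibrant bialgebra is isomorphic to some $BA'$. By the definition of $O$, these are exactly the bialgebras that are cofree as graded coalgebras.

**Proof of (4).** By Corollary 5(a), $f$ is a quasi-isomorphism if and only if $BLf$ is one. So $L$ and $B$ preserve the two stated classes, and the unit and counit belong to them. They therefore induce inverse equivalences of localizations.

Now let $r\ge2$. The part of $\Omega X$ with $n$ factors from $X$ lies in degrees $\ge nr+1-n\ge n+1$. The decreasing filtration by $n$ is thus finite in each degree. Its associated graded is $\mathsf E(X)$, which preserves quasi-isomorphisms by (H). So every quasi-isomorphism is a cobar equivalence. ∎

**Remark.** The bound $r\ge2$ is sharp, already for coassociative coalgebras (compare [DH]). Take $X=kx\oplus kw$ with $|x|=1$, $dw=x$ and $\bar\Delta w=x\otimes x$. This coalgebra is acyclic, but $H_1\Omega X\cong xk[x]/(x\pm x^2)\ne0$.

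## 6. Proof of Theorem B

By formula (1) and Corollary 5(b), the natural map $\Omega TV\to O(V)$ is a quasi-isomorphism. It is the map of $\mathsf E$-algebras that sends the generators $TV$ to $O(V)$ by $\mu$.

Take $r=-\infty$, and let $V$ have basis $v_1,\dots,v_n$ in degree zero. The map preserves the multidegree in the $v_i$. Hence
$$H\big(O(n)\big)\cong H\big(\text{multilinear part of }\Omega TV\big).\tag{3}$$

Now let $P$ govern non-unital associative algebras, and let $C$ govern non-counital coassociative coalgebras. Let $\lambda$ be the Hopf law, which lifts $K$ to algebras by the quasi-shuffle product. A bialgebra is then the augmentation ideal of a conilpotent dg Hopf algebra. Hypothesis (H) holds over every field.

By definition, an $O$-structure on $A$ is a $B_\infty$-structure on the desuspension of $A$. So $O$ is $B_\infty$ up to operadic suspension. The operad $B_\infty$ is generated by operations $m_n$ for $n\ge2$ and $m_{p,q}$ for $p,q\ge1$.

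**Claim.** *The total dimension of $H(B_\infty(n))$ is $n!$.*

For a nonempty $S\subset\{1,\dots,n\}$, consider the left-normed commutators $\ell_S$ that use each $v_i$ with $i\in S$ once and begin with $v_{\min S}$. The products
$$\ell_{S_1}\cdots\ell_{S_j},\qquad S_i\text{ pairwise disjoint},\quad\min S_1>\dots>\min S_j,$$
form a basis of the span of the words without repeated letters. Indeed, the lexicographically least word in such a product is obtained by erasing the brackets, and it has coefficient $1$. Each word arises exactly once in this way, by cutting it before its left-to-right minima. In particular, exactly $n!$ of these products use all the letters.

The $\ell_S$ are primitive. So the reduced coproduct of such a product is the sum over all its splittings into two nonempty complementary subproducts. The multilinear part of $\Omega TV$ is therefore a direct sum of $n!$ subcomplexes, one for each product that uses all the letters.

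The summand belonging to a product with $j$ factors has as basis the ordered set partitions of $\{1,\dots,j\}$. Its differential is the alternating sum of the ways to split a block in two. Ordered set partitions correspond to chains of proper nonempty subsets. So, up to regrading, this summand is the augmented simplicial cochain complex of the barycentric subdivision of the boundary of a $(j-1)$-simplex. Its homology is one dimensional. By (3), this proves the claim.

The brace operad $\mathrm{Br}$ is the quotient of $B_\infty$ by the dg ideal generated by the $m_n$ with $n\ge3$ and the $m_{p,q}$ with $p\ge2$. Over any field it is quasi-isomorphic to the chain operad of little discs [MS]. By Cohen's computation [Co], $H(\mathrm{Br}(n))$ has total dimension $n!$, and the operad $H(\mathrm{Br})$ is generated in arity two.

The map $B_\infty(2)\to\mathrm{Br}(2)$ is an isomorphism: the source is spanned by $m_2$, $m_{1,1}$ and their transposes, and these form a basis of the target. Hence the operad map $H(B_\infty)\to H(\mathrm{Br})$ is surjective. By the claim it is bijective. ∎

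## 7. Rectification

We now adopt Yalin's hypotheses. Thus $\operatorname{char}k=0$, the operads $P$ and $Q$ are in vector spaces, each $Q(n)$ is finite dimensional, and $C=Q^*$. The law is given as in [FM], by rules that rewrite an operation followed by a cooperation as a finite sum of composites in which the cooperations come first.

### Homotopy coherent bialgebras

Let $\mathbf P$, $\mathbf Q$ and $\mathbf B$ be the linear props of $P$-algebras, $Q$-coalgebras and $(P,Q)$-bialgebras. Write $\mathbf B(m,n)$ for the operations with $m$ inputs and $n$ outputs. Composition gives an isomorphism
$$\bigoplus_l\mathbf P(l,n)\otimes_{\Sigma_l}\mathbf Q(m,l)\xrightarrow{\ \cong\ }\mathbf B(m,n).\tag{4}$$

Surjectivity follows from the rewriting rules. For injectivity, let $V$ be infinite dimensional and concentrated in degree $2$. Let an element of the left side act on the bialgebra $TKV$. Restrict to $(KV)^{\otimes m}$ and project to $(TV)^{\otimes n}$ by $T(\varepsilon)^{\otimes n}$. The result is the map of Schur functors induced by the components $\mathbf Q(m,l)^*\to\mathbf P(l,n)$ of the element, so it determines the element.

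For a prop $\mathbf R$, let $\mathrm{Lax}(\mathbf R)$ be the category of linear lax symmetric monoidal functors from $\mathbf R$ to unbounded complexes. These are the algebras over the coloured operad with operations $\mathbf R(n_1+\dots+n_j,n)$. They form a model category with objectwise weak equivalences and fibrations [Hi3]. Let $\mathrm{Seg}(\mathbf R)$ be the full subcategory of those $F$ for which

* $F(1)^{\otimes n}\to F(n)$ is a quasi-isomorphism for every $n\ge0$, and
* $H_iF(1)=0$ for $i<2$.

A subscript $\infty$ will denote $\infty$-categorical localization at objectwise quasi-isomorphisms. We call $\mathrm{Seg}(\mathbf B)_\infty$ the *$\infty$-category of simply connected homotopy coherent bialgebras*; compare [NW] for this use of lax functors.

A strict bialgebra $X$ gives the object $\nu X=(n\mapsto X^{\otimes n})$. The precise form of Theorem C is that
$$\nu:(\mathrm{Bialg}_2)_\infty\to\mathrm{Seg}(\mathbf B)_\infty$$
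is an equivalence.

We first treat coalgebras. That connective coalgebras can be rectified by Koszul duality is a known principle (see the introduction of [PRY]). We prove the version we need.

**Proposition 7.** *The functor $\nu:(\mathrm{Coalg}_2)_\infty\to\mathrm{Seg}(\mathbf Q)_\infty$ is an equivalence.*

*Proof.* An object $F$ of $\mathrm{Lax}(\mathbf Q)$ is a commutative monoid in the symmetric monoidal category of right $Q$-modules [Fr]. So $h_F=\operatorname{Hom}_Q(-,F)$ is a contravariant lax symmetric monoidal dg functor, with $h_F(Q^{\otimes n})=F(n)$.

*A resolution of $F$.* Regard $Q$ as a $Q$-algebra in right $Q$-modules. The bar cooperad of $Q$ is $\mathsf E^*$. Let $M=(\mathsf E^*\circ Q,d)$ be the bar construction of this algebra, and let $R=(Q\circ M,d)$ be the cobar construction of $M$. The counit $R\to Q$ is a quasi-isomorphism of $Q$-algebras in right modules.

The maps $R^{\otimes n}\to Q^{\otimes n}$ are quasi-isomorphisms between non-negatively graded complexes of projective right modules, hence homotopy equivalences. Setting $GF(n)=h_F(R^{\otimes n})$, we obtain a natural weak equivalence $F\to GF$ in $\mathrm{Lax}(\mathbf Q)$.

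Since $M$ is an $\mathsf E^*$-coalgebra, $A_F=h_F(M)$ is an $\mathsf E$-algebra. As graded vector spaces,
$$h_F(M^{\otimes j})=\prod_{m\ge j}\mathsf E^{\otimes j}(m)\otimes_{\Sigma_m}F(m),\qquad GF(n)=\prod_jC^{\otimes n}(j)\otimes_{\Sigma_j}h_F(M^{\otimes j}).$$
The lax structure gives maps $A_F^{\otimes j}\to h_F(M^{\otimes j})$. Since $h_F$ turns the cobar differential of $R$ into the bar differential, these assemble to a natural map $\nu BA_F\to GF$ in $\mathrm{Lax}(\mathbf Q)$.

*Connectivity.* Suppose that $F\in\mathrm{Seg}(\mathbf Q)$. The decreasing filtration of $h_F(M^{\otimes j})$ by $m$ is complete. Its $m$-th graded piece has homology in degrees
$$\ge(j-m)+2m=m+j,$$
and hence so does its $m$-th stage. By the Künneth formula, the same bound holds for the tensor product filtration of $A_F^{\otimes j}$.

By the Segal condition, $A_F^{\otimes j}\to h_F(M^{\otimes j})$ is a quasi-isomorphism on graded pieces. The connectivity of the stages tends to infinity, so it is a quasi-isomorphism.

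In particular, $A_F$ has homology in degrees $\ge2$. The generators of $\mathsf E$ have arity $\ge2$ and degree $-1$. So the truncation $\tau_{\ge2}A_F$ is a quasi-isomorphic subalgebra. Put
$$SF=B(\tau_{\ge2}A_F)\in\mathrm{Coalg}_2.$$

For each $j_0$, the map $(SF)^{\otimes n}\to GF(n)$ is a quasi-isomorphism on the subcomplexes $j\le j_0$, by the finite filtration by $j$. Both quotients have homology in degrees $>2j_0$. For the target, this follows by filtering by $m$ and using $m+j\ge2j$. So we have natural weak equivalences
$$F\longrightarrow GF\longleftarrow\nu SF.$$
They also show that $S$ preserves weak equivalences.

If $F=\nu X$, the product defining $A_F$ is finite in each degree, and $A_F=\Omega X$. Thus $S\nu X=B\Omega X$, and the unit $X\to S\nu X$ is a natural quasi-isomorphism. Hence $S$ and $\nu$ induce inverse equivalences. ∎

### Proof of Theorem C

We use the following consequence of the Barr–Beck–Lurie theorem [HA, Corollary 4.7.3.16], as Safronov does in [Sa]. Consider a functor between two $\infty$-categories with geometric realizations, over a third $\infty$-category. Suppose that both functors to the base are conservative, preserve geometric realizations and have left adjoints. If the canonical comparison of the left adjoints is an equivalence, then the functor is an equivalence.

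Apply this to the square
$$\begin{array}{ccc}(\mathrm{Bialg}_2)_\infty&\xrightarrow{\ \nu\ }&\mathrm{Seg}(\mathbf B)_\infty\\ \downarrow&&\downarrow\\ (\mathrm{Coalg}_2)_\infty&\xrightarrow{\ \simeq\ }&\mathrm{Seg}(\mathbf Q)_\infty,\end{array}$$
whose lower arrow is an equivalence by Proposition 7.

*Conservativity and realizations.* We show that each corner has geometric realizations, and that its underlying complex functor is conservative and preserves them. The vertical functors then have these two properties as well.

In characteristic zero, the forgetful functor from algebras over a coloured dg operad preserves sifted homotopy colimits ([PS, §7]; see also [Sa, §1]). The forgetful functors from $\mathrm{Coalg}_2$ to complexes, and from $\mathrm{Bialg}_2$ to $P$-algebras, are left Quillen and create weak equivalences. This settles the left column.

The subcategory $\mathrm{Seg}(\mathbf R)$ is closed under weak equivalences in the model category $\mathrm{Lax}(\mathbf R)$. By the calculus of fractions [DK], its localization is a full subcategory of $\mathrm{Lax}(\mathbf R)_\infty$. It is closed under geometric realizations, because $F\mapsto F(n)$ and $F\mapsto F(1)^{\otimes n}$ preserve them, and colimits preserve connectivity. This settles the right column.

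*Left adjoints.* On the left, the adjoint is $T$, which preserves quasi-isomorphisms. The left adjoint of $\mathrm{Lax}(\mathbf B)\to\mathrm{Lax}(\mathbf Q)$ is the left Kan extension $\mathbf B\otimes_{\mathbf Q}-$, since this functor is strong monoidal for Day convolution. By (4),
$$(\mathbf B\otimes_{\mathbf Q}F)(n)\cong\bigoplus_l\mathbf P(l,n)\otimes_{\Sigma_l}F(l),$$
compatibly with the lax structures.

The right side preserves weak equivalences and carries $V^{\otimes\bullet}$ to $(TV)^{\otimes\bullet}$. Applying it to $F(1)^{\otimes\bullet}\to F$ shows that it carries $\mathrm{Seg}(\mathbf Q)$ into $\mathrm{Seg}(\mathbf B)$. So both adjunctions descend to the localizations. The same formula shows that the comparison map $\mathbf B\otimes_{\mathbf Q}\nu X\to\nu TX$ is an isomorphism. Therefore the upper arrow is an equivalence. ∎

Together, Theorems A and C give
$$\mathrm{Seg}(\mathbf B)_\infty\ \simeq\ (\mathrm{Bialg}_2)_\infty\ \simeq\ (O\text{-}\mathrm{alg}_2)_\infty .$$
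This holds for every pair of operads covered by Yalin's theorem, in particular for associative, Lie and Poisson bialgebras.
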